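# Deciding Trivialisation and Computing the Context Distance of Probabilistic λ-Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The context distance between two probabilistic programs is the largest gap that a context can create between their probabilities of convergence. A context that copies its argument can amplify a small gap, sometimes all the way to 1. We determine how far amplification goes for the normal forms of the untyped call-by-name probabilistic λ-calculus, with divergence and choice allowed anywhere, and with head convergence as the observable. We first characterise the pairs at distance 1 by a *cautious* bisimulation, which is decidable in polynomial time. We then prove that the distance is computable to any precision. The reason is that every context can be simulated, up to error ε, by one that performs a number of evaluations polylogarithmic in 1/ε. The same results hold for lazy convergence on a class that contains all simply typed long normal forms. Approximating the distance is NP-hard, and both problems become undecidable once finite-state recursion is allowed.

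## 1 Introduction

Randomisation is a basic tool in algorithm design, statistical modelling and cryptography. The probabilistic λ-calculus is the smallest language in which it meets higher-order functions, and much is now known about when two of its terms are equivalent. For head reduction, Leventis [19] has extended Böhm's separation theorem [2]: two terms are equivalent exactly when their infinitely η-expanded probabilistic Böhm trees coincide.

An equivalence does not say *how much* two programs differ. Crubillé and Dal Lago therefore studied the *context distance*, first for affine terms [8] and then in the presence of copying [9]. Copying lets a context repeat an experiment, and repetition can drive the distance to 1, a phenomenon they call *trivialisation*. They gave a sufficient condition for a calculus to trivialise. They also gave a coinductive characterisation with which particular distances can be found by hand.

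Which pairs of terms, then, are at distance 1? And can the distance be calculated at all? Enumerating contexts gives lower bounds, with no indication of when to stop. The coinductive characterisation still ranges over all the arguments that a context may supply. Later work obtains upper bounds by restricting contexts, through sensitivity types [15] or by making each use of the program diverge with a fixed probability [12].

We answer both questions in the setting of Böhm's theorem. The two programs are normal forms, while contexts are arbitrary and may copy and recurse without bound. There are four contributions.

- The context distance equals the best advantage of a tester that samples a finite forest. This is in Section 4.
- A pair is at distance 1 exactly when it fails a bisimulation condition, which can be checked in polynomial time. Otherwise the distance is at most $1-2^{-q}$, where $q$ is the nesting depth of choices. This is in Section 5.
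- Every tester can be simulated up to a given error with an explicitly bounded number of samples. Hence the distance is computable, and so is an almost optimal context. This is the main result, proved in Section 6.
- Approximating the distance is NP-hard. With finite-state recursion it is impossible, and trivialisation is undecidable. This is in Section 7.

For head convergence, the results cover all closed normal forms. For lazy convergence, which is the call-by-name observable of [9], they cover the *uniform* pairs of Section 3. We make no claim about call-by-value. To our knowledge, no algorithm for either problem was previously known in a higher-order calculus with divergence and unrestricted copying.

## 2 Amplification and Risk, Informally

Let $I=\lambda x.x$, and let $\Omega$ be the usual divergent term. As observed in [9], $I$ and $H=I\oplus\Omega$ are at distance 1, since a context can run its argument many times. On the other hand, $\Omega$ and $H$ are only at distance $\frac12$, because the first run already risks divergence. Amplification thus depends on which experiments are safe.

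For higher-order terms, safety depends on what the context knows. Write $\mathsf T,\mathsf F$ for the Church booleans and $\langle A,B\rangle$ for $\lambda x.xAB$. Consider
$$M_1=\langle\mathsf T,I\rangle\oplus\langle\mathsf T,\Omega\rangle,\qquad N_1=\langle\mathsf T,H\rangle\oplus\langle\mathsf T,\Omega\rangle .$$
To separate these terms, a context must run the second component of a pair. It cannot tell which pair it holds, so it diverges on $M_1$ half of the time. The distance is $\frac12$. Now change a component that is common to both terms:
$$M_2=\langle\mathsf T,I\rangle\oplus\langle\mathsf T\oplus\mathsf F,\Omega\rangle,\qquad N_2=\langle\mathsf T,H\rangle\oplus\langle\mathsf T\oplus\mathsf F,\Omega\rangle .$$
A context can draw pairs until it finds one whose first component returns $\mathsf T$ many times in a row, and then run its second component many times. The distance is now 1, although the context is never certain that its last experiment is safe.

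In general, a context holds an unbounded tree of subterms, each with a hidden identity, and may return to any of them. It may also take a very large number of very small risks. To compute the distance we must bound this activity.

The proof separates two kinds of experiments. Some are safe under every hypothesis still in play. Their outcomes can be generated without consulting the program, once everything that can be learnt safely is known. Each of the other experiments is *charged* to a hypothesis under which it could have diverged. A hypothesis that has survived many charges is dismissed. The true hypothesis is unlikely to be dismissed, and only boundedly many charges can be made.

## 3 A Probabilistic λ-Calculus and Its Normal Forms

### 3.1 Context Distance

Terms are given by $M::=x\mid\lambda x.M\mid MM\mid M\oplus M$. Each term is uniquely of the form $\lambda\vec x.\,R\,U_1\dots U_r$, where $R$ is a variable, a β-redex or a sum. A *head step* contracts the redex $R$, or replaces the sum $R$ by one of its summands, each with probability $\frac12$. The step is *weak* if $\vec x$ is empty.

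Let $\mathrm{Obs}_h(M)$ be the probability that head steps lead to a term in which $R$ is a variable. For closed $M$, let $\mathrm{Obs}_\ell(M)$ be the probability that weak steps lead to an abstraction. For closed $M,N$ and $*\in\{h,\ell\}$, put
$$\delta_*(M,N)=\sup_C\,\bigl|\mathrm{Obs}_*(C[M])-\mathrm{Obs}_*(C[N])\bigr|,$$
where $C$ ranges over closed contexts. The lazy distance $\delta_\ell$ is the call-by-name distance of [9].

We use one known fact about $\mathrm{Obs}_h$. Terms with the same probabilistic Nakajima tree have the same $\mathrm{Obs}_h$ in every context [13, 19]; see also [10]. In particular, **η-expansion does not change $\delta_h$**.

### 3.2 Uniform Pairs

*Normal forms* are given by
$$P::=\Omega\mid P\oplus P\mid\lambda x.P\mid x\,P_1\dots P_m\qquad(m\ge0),$$
with $\Omega$ regarded as an atom. An occurrence produced by the last clause is a *head*. We name variables by level: an abstraction lying under $j-1$ others binds $z_j$.

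Fix closed normal forms $M$ and $N$. Their *nodes* are all their heads, together with two *roots* $\rho_0,\rho_1$. The roots have the same label and one argument each, namely $M$ and $N$ respectively. The head $z_jP_1\dots P_m$ has label $(j,m)$ and arguments $P_1,\dots,P_m$. We write $P_{s,i}$ for the $i$-th argument of a node $s$.

A *path* of $P_{s,i}$ descends through abstractions and sums until it meets $\Omega$ or a head. Its probability is $2^{-c}$ if it crosses $c$ sums. If it ends at a head $t$, then $t$ is an *$i$-child* of $s$, and $\mu_{s,i}(t)$ is the probability of the path. The nodes thus form two trees. The *position* of a node is the sequence of indices and labels leading to it from its root. The two roots have the same position.

For a position $p$, let $k(p,i)$ be the largest number of abstractions crossed by a path of any $P_{s,i}$ with $s$ at position $p$.

**Definition 1.** The pair $(M,N)$ is *uniform* if each such path that ends at a head crosses exactly $k(p,i)$ abstractions.

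In a uniform pair, the number $e(p)$ of abstractions above a node depends only on its position $p$. Two simply typed normal forms of the same type are uniform if they are *long*, meaning that all their heads have atomic type. Indeed, the position of $s$ then determines the type of $P_{s,i}$. Sums and $\Omega$ may occur at any type.

**Lemma 1.** *Every pair of closed normal forms can be made uniform by η-expansions, in polynomial time.*

*Proof.* Treat the pairs $(p,i)$ from the roots downwards. Suppose that a path reaches a head $t$ after $l<k=k(p,i)$ abstractions. Replace $t$ by $\lambda y_1\dots y_{k-l}.\,t\,y_1\dots y_{k-l}$. This fixes the positions of the $i$-children. It also creates new variable arguments, which are treated in their turn.

Let $\nu$ be the size of the input. If all the arguments at $(p,i)$ are new variables, then $k(p,i)=0$ and nothing happens. So at most $\nu$ pairs $(p,i)$ need expansions.

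A new argument has a single path. The number of $i$-children of nodes at $p$ is therefore at most the number of nodes at $p$, plus the number of original heads among those children. By induction it is at most $\nu+2$. Each child gains at most $\nu$ arguments, so the result has size $O(\nu^3)$. ∎

From now on $(M,N)$ is uniform. Let $n\ge2$ bound both the number of nodes and their numbers of arguments. Let $q$ be the largest number of sums on a branch of the syntax tree of $M$ or $N$, and put $D=2^q$. Lemma 1 does not change $q$.

## 4 Forests and Full Abstraction

### 4.1 Testers

Let $|\mu_{s,i}|$ be the total mass of $\mu_{s,i}$. The index $i$ is *safe* at $s$ if $|\mu_{s,i}|=1$. For $s$ at position $p$ and $0\le r<k(p,i)$, let $\varphi_{i,r}(s)$ be the total probability of the paths of $P_{s,i}$ that cross more than $r$ abstractions.

A *tester* holds *handles*. Each handle $h$ has a hidden node $s_h$, of which the tester sees only the position. Initially there is one handle, hiding a root $\rho_b$. The tester chooses adaptively, and possibly at random, among the following moves.

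- **Query $(h,i)$.** With probability $\mu_{s_h,i}(t)$, the tester receives a new handle hiding $t$, called a child of $h$. With probability $1-|\mu_{s_h,i}|$ it is *killed*. Handles are never consumed, and each query uses fresh randomness.
- **Accept** or **reject**.
- **Probe $(h,i,r)$**, in the lazy case only. This ends the run, which accepts with probability $\varphi_{i,r}(s_h)$.

Being killed or running forever counts as rejection. Write $\Pr_b(\sigma)$ for the probability that the tester $\sigma$ accepts when started on $\rho_b$, and put
$$\Delta^+=\sup_\sigma\bigl(\Pr\nolimits_0(\sigma)-\Pr\nolimits_1(\sigma)\bigr),\qquad\Delta=\sup_\sigma\bigl|\Pr\nolimits_0(\sigma)-\Pr\nolimits_1(\sigma)\bigr| .$$
By truncating a tester and then fixing its coins, we may restrict both suprema to *finite* testers, that is, finite deterministic decision trees.

Let $\mathrm{wt}(s)$ be the product of the probabilities $\mu$ from the root to $s$. The following *granularity* property will be used throughout:

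**(G)** The numbers $\mu_{s,i}(t)$, $\ \mathrm{wt}(s)(1-|\mu_{s,i}|)$, $\ \mathrm{wt}(s)\varphi_{i,r}(s)$ and $\mathrm{wt}(s)(1-\varphi_{i,r}(s))$ are all multiples of $1/D$.

Indeed, each is a sum of terms $2^{-c}$ with $c\le q$.

### 4.2 Full Abstraction

**Theorem 1 (Full Abstraction).** *For a uniform pair, $\delta_h(M,N)$ equals $\Delta$ without probes, and $\delta_\ell(M,N)$ equals $\Delta$ with probes.*

Both inequalities rest on a description of how an argument evaluates. Let $s$ be at position $p$, and put $e=e(p)$ and $k=k(p,i)$. Write $P\{\vec V\}$ for the substitution of the terms $\vec V$ for $z_1,z_2,\dots$ in $P$. For $\vec V$ of length $e$, consider the term $P_{s,i}\{\vec V\}\,U_1\dots U_r$. Following the paths of $P_{s,i}$ gives three facts.

- **(E1)** If $r\ge k$, weak steps lead to $t\{\vec V,U_1,\dots,U_k\}\,U_{k+1}\dots U_r$ with probability $\mu_{s,i}(t)$.
- **(E2)** If $r<k$, weak steps lead to an abstraction with probability $\varphi_{i,r}(s)$.
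- **(E3)** If $r<k$, head steps lead to $\lambda y_{r+1}\dots y_k.\,t\{\vec V,\vec U,\vec y\}$ with probability $\mu_{s,i}(t)$.

In each case the remaining probability leads to $\Omega$ in head position.

**Soundness.** Given a context $C$, we construct a tester that evaluates it. Extend terms with *placeholders* $h.i\langle\vec V\rangle$, which denote $P_{s_h,i}\{\vec V\}$. Substitution acts on $\vec V$, and so commutes with denotation.

The tester starts from $C[h_0.1\langle\rangle]$, where $h_0$ is its initial handle. While no placeholder is in head position, it performs ordinary steps, and it accepts when the term has converged. Suppose that it reaches
$$\lambda\vec x.\ h.i\langle\vec V\rangle\,U_1\dots U_r ,$$
where $\vec x$ is empty in the lazy case. The tester knows $k$, because it knows the position of $h$.

If $r\ge k$, it queries $(h,i)$. On receiving a handle $g$ with label $(j,m)$, it puts $\vec S=(\vec V,U_1,\dots,U_k)$ and continues with
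$$\lambda\vec x.\ S_j\ g.1\langle\vec S\rangle\dots g.m\langle\vec S\rangle\ U_{k+1}\dots U_r .$$
If $r<k$, then in the lazy case it probes $(h,i,r)$. In the head case it appends $k-r$ fresh variables to both $\vec x$ and $\vec U$, and proceeds as above.

By (E1)–(E3), the denotations follow a run of $C[M]$ or $C[N]$ with the right probabilities, and being killed corresponds to reaching $\Omega$.

It remains to check that an infinite run of the tester corresponds to an infinite reduction. A query may account for no reduction step. In that case $S_j$ is a fresh variable or one of the $\vec V$. If the next move is again such a query, it concerns a strictly smaller placeholder, so this cannot continue forever.

The tester therefore accepts with probability $\mathrm{Obs}_*(C[M])$ on $\rho_0$, and with probability $\mathrm{Obs}_*(C[N])$ on $\rho_1$.

**Completeness.** We compile a finite tester into a context, using Böhm's permutators. Let $J\ge1$ bound the levels of variables, and let $K$ bound the numbers of arguments. Put
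$$Z_j=\lambda a_1\dots a_K\,w.\ w\,(\lambda f_1\dots f_J.f_j)\,a_1\dots a_K .$$
A handle $h$ is represented by variables $u_{h,i}$. During evaluation these are replaced by the closed terms $P_{s_h,i}\{Z_1,\dots,Z_e\}$.

The code of *accept* is $I$, and the code of *reject* is $\Omega$. The code of the probe $(h,i,r)$ is $u_{h,i}Z_{e+1}\dots Z_{e+r}$, which is correct by (E2).

Consider a query $(h,i)$ producing a handle $g$. Let $F_{j,m}$ be the code of the subtree that follows the label $(j,m)$, or $\Omega$ if there is none. The code of the query is
$$u_{h,i}\,Z_{e+1}\dots Z_{e+k}\,E_K\dots E_0,$$
where
$$E_m=\lambda c\,u_{g,1}\dots u_{g,K}\,v_1\dots v_m.\ c\,F_{1,m}\dots F_{J,m}.$$
By (E1), with probability $\mu_{s_h,i}(t)$ this reduces to $Z_jA_1\dots A_mE_K\dots E_0$. Here $(j,m)$ is the label of $t$, and $A_l=P_{t,l}\{Z_1,\dots,Z_{e+k}\}$.

The $(K+1)$-th argument of $Z_j$ is $E_m$. It receives the $j$-th selector and exactly $K+m$ further arguments, the first $m$ of which are the $A_l$. The result is $F_{j,m}$ with $A_l$ substituted for $u_{g,l}$.

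All these steps are weak. If $G$ is the code of the whole tester, the context $(\lambda u_{h_0,1}.G)[\cdot]$ therefore converges with the tester's acceptance probability. This proves Theorem 1. ∎

## 5 On Trivialisation

### 5.1 Cautious Bisimulation

For a set $X$ of nodes with the same position, let ${\downarrow}X$ be the forest consisting of $X$ and its descendants. Fix such a forest, and designate some of its trees as *protected*. An index $i$ is *allowed* on a set $Y$ of nodes if it is safe at every protected node of $Y$.

**Definition 2.** An equivalence relation on ${\downarrow}X$ is a *cautious bisimulation* if the following hold.

- **(B1)** Related nodes have the same position and, unless they lie in $X$, related parents.
- **(B2)** If $i$ is allowed on a class $Y$, then for every class $Z$ the number $\mu_{s,i}(Z)$ is the same for all $s\in Y$.

Only experiments that are safe on a whole class are required to match. Condition (B1) records that a tester remembers where a handle came from.

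Let $\approx_0$ be equality of positions. Put $s\approx_{j+1}t$ when three conditions hold:

- $s\approx_jt$;
- the parents of $s$ and $t$ in the forest, if any, are $\approx_j$-related;
- $\mu_{s,i}(Z)=\mu_{t,i}(Z)$ for all $\approx_j$-classes $Z$ and all $i$ allowed on the $\approx_j$-class of $s$.

**Lemma 2.** *The relation $\approx_n$ is the coarsest cautious bisimulation. It is computable in polynomial time.*

*Proof.* The partitions become finer, so they stabilise within $n$ polynomial-time rounds. The limit satisfies (B1) and (B2).

Let $\sim$ be a cautious bisimulation contained in $\approx_j$. An index allowed on a $\approx_j$-class is allowed on each $\sim$-class inside it. Also, each $\approx_j$-class is a union of $\sim$-classes. Hence $\sim$ is contained in $\approx_{j+1}$. Since $\sim$ is contained in $\approx_0$, the claim follows by induction. ∎

### 5.2 Learning a Class

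A tester can determine the class of a handle by estimating frequencies, as in Larsen and Skou's testing theorem [18]. The additional point is that protected nodes are almost never put at risk. For an integer $L\ge1$, put
$$W=2+nL,\qquad\eta=2n^2W^ne^{-L/(2D^2)} .$$

**Lemma 3 (Classification).** *There is a procedure that takes a handle $h$ hiding a node of the forest, together with the handles of its ancestors in the forest, and makes at most $W^n$ queries. Whatever $s_h$ is, with probability at least $1-\eta$ the run is* good*: either it returns the $\approx_n$-class of $s_h$, or $s_h$ is unprotected and the tester is killed.*

*Proof.* We construct a procedure for each $\approx_j$. For $j=0$, the class is visible.

For $j+1$, first apply procedure $j$ to $h$ and to its parent, if any. For each $i$ allowed on the class returned for $h$, query $(h,i)$ exactly $L$ times, and apply procedure $j$ to each new handle. Round the observed frequency of each $\approx_j$-class to the nearest multiple of $1/D$. Return the $\approx_{j+1}$-class described by these data, or an arbitrary class if there is none.

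Think of the outcomes of these queries as drawn in advance, with being killed as one possible outcome. There are at most $n^2$ frequencies. By Hoeffding's inequality, all of them lie at distance less than $1/(2D)$ from their means, except with probability
$$\theta=2n^2e^{-L/(2D^2)}.$$

Suppose that they do, and that all recursive calls are good. If the tester survives, then by (G) the rounded frequencies are exact, and the answer is right. If $s_h$ is protected, then so are its parent and children, and every index used is safe at $s_h$. In that case the tester does survive.

There are at most $W$ recursive calls. The error probabilities $\epsilon_j$ and the query counts $Q_j$ therefore satisfy
$$\epsilon_{j+1}\le W\epsilon_j+\theta,\qquad Q_{j+1}\le WQ_j+W-2,\qquad\epsilon_0=Q_0=0 .$$
Hence $\epsilon_n\le\theta W^n$ and $Q_n\le W^n$. ∎

### 5.3 The Criterion

Take the whole forest, protect the tree of $\rho_0$, and let $\approx$ be the coarsest cautious bisimulation.

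Suppose that $\rho_0\approx\rho_1$. The *accessible* classes are defined inductively. The class $\{\rho_0,\rho_1\}$ is accessible. If $Y$ is accessible, $i$ is allowed on $Y$, and $\mu_{s,i}(Z)>0$ for $s\in Y$, then the class $Z$ is accessible. By (B2), every accessible class meets both trees, and an index allowed on it is safe at all its nodes.

A probe *splits* a class if $\varphi_{i,r}$ is 1 on its protected nodes and 0 on its other nodes.

**Definition 3.** The term $N$ *shadows* $M$ if $\rho_0\approx\rho_1$ and, in the lazy case, no probe splits an accessible class.

**Theorem 2 (Trivialisation).** *If $N$ shadows $M$, then $\Delta^+\le1-2^{-q}$. Otherwise $\Delta^+=1$.*

*Proof.* Suppose that $\rho_0\not\approx\rho_1$. Classify the initial handle, and accept if the class of $\rho_0$ is returned. Lemma 3 gives $\Pr_0\ge1-\eta$ and $\Pr_1\le\eta$. Moreover $\eta\to0$ as $L\to\infty$.

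Suppose next that a probe splits an accessible class, reached through classes $Y_0,\dots,Y_m$. From a handle in $Y_{j-1}$, repeat the appropriate query up to $L$ times, until a result is classified in $Y_j$. Reject if this does not happen. On reaching $Y_m$, use the probe.

Except with probability $nL\eta+ne^{-L/D}$, this tester accepts on $\rho_0$. Except with probability $nL\eta$, it does not accept on $\rho_1$. Again $\Delta^+=1$.

Finally, suppose that $N$ shadows $M$, and let $\sigma$ be a finite tester. Record the class $X_h$ of each handle. Call a move *critical* if it is a verdict, a probe, or a query $(h,i)$ with $i$ not allowed on $X_h$.

Before the first critical move, all classes are accessible and the tester cannot be killed. By (B2), the law of the class of each new handle depends only on the record. So the record up to that move has the same law on both roots. Given the record and the root, each hidden node is drawn from its parent's distribution, conditioned on its recorded class.

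Let the critical move concern $h$, and let $t\in X_h$ belong to the tree of the actual root. By (B1), the ancestors of $t$ lie in the classes of the ancestors of $h$. Conditioning on those classes only increases the probabilities along this chain. Thus $s_h=t$ with conditional probability at least $\mathrm{wt}(t)$. There are three cases.

- A verdict gives conditional advantage 0.
- For a query that is not allowed, choose a protected $t\in X_h$ at which it is unsafe. By (G), the tester is killed on $\rho_0$ with conditional probability at least $1/D$.
- A probe does not split $X_h$. By (G), it either rejects on $\rho_0$ or accepts on $\rho_1$ with conditional probability at least $1/D$.

The conditional advantage is always at most $1-1/D$. Averaging over records finishes the proof. ∎

Applying the theorem in both directions, together with Theorem 1 and Lemmas 1 and 2, gives the following.

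**Corollary 1.** *For closed normal forms, it is decidable in polynomial time whether $\delta_h(M,N)=1$. If not, then $\delta_h(M,N)\le1-2^{-q}$. The same holds for $\delta_\ell$ on uniform pairs.*

The gap is optimal, as shown by $\Omega$ and $I\oplus(I\oplus\cdots(I\oplus\Omega))$ with $q$ sums.

**Example.** For $M_1$ and $N_1$, the four pairs form one class, on which the second index is not allowed. Each term shadows the other. For $M_2$ and $N_2$, protect $M_2$. The first index separates the left pairs from the right ones. The second index then becomes allowed on the left pairs, and it separates $\langle\mathsf T,I\rangle$ from $\langle\mathsf T,H\rangle$. This separates the roots.

## 6 On Computing the Distance

**Theorem 3 (Bounded Copying).** *Let $L\ge1$. For every finite tester $\sigma$ there is a randomised tester $\sigma'$ that makes at most $W^{2n+2}$ queries and satisfies*
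$$\bigl|\Pr\nolimits_b(\sigma)-\Pr\nolimits_b(\sigma')\bigr|\le W^{2n+4}e^{-L/(2D^2)}\qquad(b=0,1).$$
*If $\sigma$ uses no probes, neither does $\sigma'$.*

The bounds do not depend on $\sigma$. The proof occupies Sections 6.1–6.4, in which *all* nodes are protected.

### 6.1 Stable Sets

Write $\approx_X$ for the coarsest cautious bisimulation on ${\downarrow}X$. Call $X$ *stable* if it is a single class of $\approx_X$.

**Lemma 4 (Locality).**

1. *If $X'\subseteq X$, then each class of $\approx_{X'}$ is contained in a class of $\approx_X$.*
2. *If $Y$ is a class of $\approx_X$, then $\approx_Y$ is the restriction of $\approx_X$ to ${\downarrow}Y$. In particular, $Y$ is stable.*

*Proof.* For (1), extend $\approx_{X'}$ to ${\downarrow}X$ by singleton classes. The result is a cautious bisimulation, so it is contained in $\approx_X$.

For (2), condition (B1) shows that a class meeting ${\downarrow}Y$ lies inside ${\downarrow}Y$. The restriction is therefore a cautious bisimulation. It is contained in $\approx_Y$, and so $Y$ is stable.

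Conversely, replace the classes of $\approx_X$ inside ${\downarrow}Y$ by those of $\approx_Y$. The only class inside ${\downarrow}Y$ that contains children of outside nodes is $Y$, which is unchanged. So (B1) and (B2) still hold, and the new relation is contained in $\approx_X$. ∎

### 6.2 Annotated Runs

Fix $\sigma$ and a root. A referee who sees the hidden nodes annotates the run, without influencing it.

Each handle $h$ is *active* or *passive*, and carries a set $X_h$ containing $s_h$. The parent of an active handle is active. The *anchor* of $h$ is the closest active handle among $h$ and its ancestors.

Active handles carry stable sets, chosen by the rules below. For a passive handle $h$ with anchor $v$, the set $X_h$ is by definition the $\approx_{X_v}$-class of $s_h$. To *activate* a passive child of an active handle is to make it active while keeping its set. By Lemma 4(2), this set is stable, and activation changes no other set.

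The referee follows five rules.

- **(R0)** The initial handle is active. Its set is the class of its node in $\approx_{\{\rho_0,\rho_1\}}$.
- **(R1)** If $\sigma$ queries $(h,i)$ and $i$ is safe at every node of $X_h$, the new handle is passive.
- **(R2)** Any other query $(h,i)$ is *risky*. Let $v$ be the anchor of $h$. Take the first $t\in X_h$, in a fixed order, at which $i$ is unsafe. Let $s$ be its ancestor in $X_v$, with $s=t$ if $h=v$. *Charge* the pair $(v,s)$. Activate the passive handles from $v$ down to $h$, and then execute the query. If the tester survives, the new handle $g$ is active. Its set is the $\approx_Z$-class of $s_g$, where $Z$ consists of all nodes at that position.
- **(R3)** If the tester survives and $(v,s)$ has now been charged $L$ times, *dismiss* $s$. If $s=s_v$, the annotation *fails* and stops. Otherwise, replace $X_v$ by the class of $s_v$ in $\approx_{X_v\setminus\{s\}}$.
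- **(R4)** Before a probe at $h$, activate the passive handles from its anchor down to $h$.

Rule (R3) also updates the sets of the passive handles anchored at $v$. By Lemma 4(1), sets only shrink.

The *record* is the history of moves, statuses, sets and charges. It determines everything that $\sigma$ has seen. Let $\mathcal F$ consist of the record together with the hidden nodes of the active handles.

Consider a passive handle $h$, created by a query $(u_h,i_h)$. The index $i_h$ was safe on $X_{u_h}$ at that time, and it remains so. Both $X_{u_h}$ and $X_h$ are classes of $\approx_{X_v}$, where $v$ is the anchor of $h$. By (B2), the number
$$\pi_h=\mu_{s,i_h}(X_h)$$
is the same for all $s\in X_{u_h}$. It is positive, and hence at least $1/D$ by (G).

**Lemma 5 (Deferred Sampling).** *Until failure, the hidden nodes of the passive handles have the following joint law given $\mathcal F$:*
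$$\prod_{h\text{ passive}}\frac{\mu_{s_{u_h},i_h}(s_h)\,\mathbf 1[s_h\in X_h]}{\pi_h}.\tag{$*$}$$
*Moreover, given $\mathcal F$:*

1. *the law of the new set in (R1) depends only on the record;*
2. *the node of a handle $g$ being activated has law $\mu_{s_{u_g},i_g}$ conditioned on $X_g$;*
3. *in (R3), once the new $X_v$ has been recorded, the law of the updated passive sets depends only on the record.*

*Proof.* Each factor of $(*)$ sums to 1 over $s_h$, whichever node of $X_{u_h}$ the parent hides. We check that each step preserves $(*)$.

In (R1), the new class is $Y$ with probability $\mu_{s_h,i}(Y)$. By (B2), this is the same for all $s_h\in X_h$. Recording $Y$ thus leaves the law of the old nodes unchanged, and adds the required factor for the new handle. This also proves (1).

At an activation the parent is active, so summing out the other passive nodes proves (2). Conditioning on $s_g$ removes its factor from $(*)$.

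A risky query is executed at an active handle. Given $\mathcal F$, its outcome is independent of the passive nodes. The set of the new active handle is a function of that outcome.

In (R3), failure and the new $X_v$ are determined by $\mathcal F$. Consider a possible family of new sets $X'_h\subseteq X_h$ for the passive handles anchored at $v$, with corresponding constants $\pi'_h$. This family occurs exactly when $s_h\in X'_h$ for all these handles. Sum $(*)$ over this event, from the leaves upwards. Each handle contributes $\pi'_h/\pi_h$, whichever node of its new set the parent hides. The event therefore has probability
$$\prod_h\pi'_h/\pi_h ,$$
which proves (3). Dividing by this number gives $(*)$ for the new sets. ∎

### 6.3 Counting Charges

**Lemma 6.** *The annotation fails with probability at most $e^{-L/D}$, and it has at most $W^n$ active handles.*

*Proof.* Call a charge to $(v,s)$ *true* if $s=s_v$. Whether a charge is true is determined by $\mathcal F$ before the activations in (R2).

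Consider a true charge caused by a query $(h,i)$, with chosen node $t$. By (B1), the nodes from $s$ down to $t$ lie in the sets of the handles from $v$ down to $h$. Since all $\pi_g\le1$, formula $(*)$ shows that $s_h=t$ with conditional probability at least $\mathrm{wt}(t)$. The query therefore kills the tester with conditional probability at least
$$\mathrm{wt}(t)\,(1-|\mu_{t,i}|)\ge1/D .$$
Failure requires surviving at least $L$ true charges. Its probability is thus at most $(1-1/D)^L\le e^{-L/D}$. This bound covers all handles at once.

For the count, first leave (R4) aside. An active handle $v$ receives at most $nL$ charges, because each node of $X_v$ is dismissed after $L$ of them. A charge at $v$ produces only active handles strictly deeper than $v$, and at most one at each depth.

Let $A_j$ be the number of active handles of depth at most $j$. Then
$$A_0=1,\qquad A_{j+1}\le A_j+nLA_j .$$
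Depths are less than $n$, and (R4) adds at most $n$ handles. The total is at most $(1+nL)^{n-1}+n\le W^n$. ∎

### 6.4 The Simulator

*Proof of Theorem 3.* The tester $\sigma'$ maintains a record. It holds a real handle for each active handle, and none for the passive ones. Suppose first that it has two exact subroutines.

- $\mathrm{Classify}(v,X)$ returns the $\approx_X$-class of $s_v$, provided that $s_v\in X$.
- $\mathrm{Spawn}(u,i,Y)$ returns a new child of $u$ whose node has law $\mu_{s_u,i}$ conditioned on $Y$. It is called only when $i$ is safe on $X_u$ and $Y$ is a class of $\approx_{X_u}$ of positive mass.

The simulator can then produce every step of the annotated run with the correct law given $\mathcal F$:

- It reads the next move of $\sigma$, and any charge, from the record.
- It generates passive sets with its own coins, by Lemma 5(1) and 5(3).
- It performs activations with Spawn, by Lemma 5(2).
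- It executes risky queries and probes on its real handles.
- It obtains the sets in (R0), (R2) and (R3) with Classify.

It gives the verdict that $\sigma$ gives. The two runs can therefore be coupled so that they agree unless the annotation fails.

Now implement Classify by Lemma 3. Implement Spawn by querying $(u,i)$ up to $L$ times, and returning the first result that Lemma 3 classifies in $Y$. These queries are safe. With exact classification, the first success has the required law, and all $L$ trials fail with probability at most $e^{-L/D}$.

Creating an active handle takes at most $L$ direct queries and $L$ classifications. Its dismissals take at most $n$ further classifications. By Lemma 6 there are at most
$$(L+n)W^n\le W^{n+1}$$
classifications. There are also at most $LW^n+1\le W^{n+1}$ direct queries, including a possible fatal one. The total number of queries is at most
$$W^{2n+1}+W^{n+1}\le W^{2n+2}.$$
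Let $\sigma'$ reject if it would exceed this budget, or if a subroutine error leaves it unable to continue.

The coupling breaks only through a bad classification, an unsuccessful Spawn, or a failure of the annotation. The total probability of these events is at most
$$W^{n+1}\eta+W^ne^{-L/D}+e^{-L/D}\le W^{2n+4}e^{-L/(2D^2)},$$
since $W\ge\max(n,4)$. ∎

### 6.5 The Algorithm

**Corollary 2 (Computability).** *Given closed normal forms $M,N$ and a rational $\varepsilon\in(0,\frac12]$, one can compute $\delta_h(M,N)$ within $\varepsilon$, together with a context that attains it within $\varepsilon$. Let $n$ and $D$ refer to the uniform pair given by Lemma 1. The context implements a tester making*
$$T=\bigl(nD\log(1/\varepsilon)\bigr)^{O(n)}$$
*queries, and the distance is computed in space polynomial in $T$ and the input size. The same holds for $\delta_\ell$ on uniform pairs.*

*Proof.* Take $L=\lceil c\,nD^2\log(nD/\varepsilon)\rceil$ for a sufficiently large absolute constant $c$. The error in Theorem 3 is then at most $\varepsilon/2$. Put $T=W^{2n+2}$, and let $\Delta_T$ be the best advantage of a tester with at most $T$ queries. Then
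$$\Delta_T\le\Delta\le\Delta_T+\varepsilon .$$

By convexity, $\Delta_T$ is attained by a deterministic tester. The probability of a history of queries and labels on a given root is a rational number, obtained by summing over the assignments of hidden nodes.

For each sign of the advantage, run backward induction over histories of length at most $T$. Maximise over moves and sum over labels. A depth-first implementation uses space polynomial in $T$ and the input size. Theorem 1 identifies $\Delta$ with the context distance, and its proof compiles an optimal tester into a context. ∎

The algorithm thus runs in exponential space. For fixed terms, it runs in space polynomial in the number of bits requested.

## 7 The Two Algorithms, in Perspective

Evaluating the distance is harder than deciding trivialisation, unless P = NP.

**Proposition 1.** *For some constant $\varepsilon_0>0$, approximating $\delta_h$ or $\delta_\ell$ within $\varepsilon_0$ on uniform pairs is NP-hard.*

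*Proof.* Take a graph with vertices $1,\dots,m$ and a nonempty edge set $E$. For a set $A$ of vertices, let $[A]=\lambda x.xP_1\dots P_m$, where $P_i=\Omega$ for $i\in A$ and $P_i=I$ otherwise.

Choose $c$ with $8|E|\le2^c<16|E|$. Let $M$ and $N$ be balanced sums with $2^c$ summands. For each edge $ab$, the term $M$ has summands $[\{a\}]$ and $[\{b\}]$, while $N$ has two summands $[\{a,b\}]$. All other summands are $\Omega$. A query at the root is survived with probability $\theta=2|E|/2^c\le\frac14$.

Labels carry no information here, and a probe amounts to a query followed by acceptance. A finite tester is therefore a fixed list of queries followed by a verdict. If it queries the root at least twice, its advantage is at most $\theta^2$. If it queries the root once, queries a set $Q$ of arguments, and accepts, its advantage is
$$2^{-c}\sum_{ab\in E}\bigl(\mathbf 1[a\notin Q]+\mathbf 1[b\notin Q]-2\cdot\mathbf 1[a,b\notin Q]\bigr)=2^{-c}\,\mathrm{cut}(Q).$$
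The maximum cut has size at least $|E|/2$, so the best such advantage is at least $\theta/4\ge\theta^2$.

Both distances therefore equal $2^{-c}\,\mathrm{maxcut}$, which is at least $\frac1{32}$. Approximating the maximum cut within some constant factor greater than 1 is NP-hard [17]. ∎

The restriction to normal forms cannot be dropped, even for terms with regular Böhm trees. The *value* of a probabilistic finite automaton is the supremum of the acceptance probabilities of finite words. For rational automata, no algorithm approximates the value to arbitrary precision [20], and it is undecidable whether the value is 1 [16].

**Proposition 2.** *From a rational probabilistic automaton one can construct closed terms $M,N$, using only finite-state recursion, such that $\delta_h(M,N)$ and $\delta_\ell(M,N)$ both equal its value.*

*Proof.* Let the letters be $1,\dots,m$. By self-application, define mutually recursive closed terms $A_a$, one for each state $a$. They unfold by weak steps to
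$$\lambda x.\,x\,B_{a,1}\dots B_{a,m}\,C_a .$$
The term $B_{a,i}$ continues as $A_{a'}$ with the transition probability from $a$ to $a'$ on letter $i$. Rational probabilities are implemented by rejection sampling. The term $C_a$ is $I$ if $a$ is accepting, and $\Omega$ otherwise. Let $M$ be the term of the initial state, and obtain $N$ by changing every $C_a$ to $\Omega$.

Unfolding gives an infinite forest, with $k=1$ throughout, that satisfies (E1)–(E3). The proof of Theorem 1 applies, since a finite tester meets only finitely many variable levels.

Labels again carry no information. A finite tester that never queries or probes a last argument behaves identically on the two terms. Any other finite tester rejects $N$. On $M$, it passes its first such move with the acceptance probability of the word leading to that handle. Every word is realised by some tester, so the distance is the value. ∎

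## 8 Related Work

The distance studied here comes from Crubillé and Dal Lago [8, 9]. Their tuple-based characterisation applies to arbitrary terms and also to call-by-value. Our results concern fewer terms, but they remove the quantification over arguments and give algorithms. Gavazzo [15] and Ehrhard [12] control amplification by restricting contexts, whereas our contexts are unrestricted.

The permutator construction in Theorem 1 goes back to Böhm [2]. Separability in the presence of divergence was studied for deterministic terms by Coppo, Dezani-Ciancaglini and Ronchi Della Rocca [7]. Probabilistic versions of Böhm's technique appear in the work of Dal Lago, Sangiorgi and Alberti [11] and of Leventis [19]. Leventis's theorem underlies the full abstraction results of [6, 10]. These works characterise distance 0. Theorem 1 adapts their method so that no probability is lost, while Theorems 2 and 3 address distance 1 and the values in between.

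Tests that copy states are due to Larsen and Skou [18], and were developed further by van Breugel, Mislove, Ouaknine and Worrell [4]. A related sampling model is that of Markov chains with rewinding [1]. Lemma 3 uses the frequency estimation of this tradition. What distinguishes our setting is that a failed experiment destroys the tester.

The closest algorithmic results concern multiple-environment Markov decision processes [3, 5, 21] and the posterior-deterministic POMDPs of Fijalkow, Ghosh, Kniazev, Pérez and Vandenhove [14]. There too, one learns whatever can be learnt without cost, and discards unlikely hypotheses. Those models have finitely many hidden states. Here every query can create a new hidden variable that remains accessible, so those results do not apply directly. Anchors, deferred sampling and the charging argument of Section 6 deal with this unbounded hidden state.

## 9 Conclusions

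For call-by-name normal forms under head convergence, and for uniform pairs under lazy convergence, amplification can be analysed effectively. A polynomial-time bisimulation check decides whether it reaches 1. In every case, a computable amount of copying comes arbitrarily close to its limit.

Three questions remain open here. The first is the exact complexity of approximation, which lies between NP-hardness and exponential space. The second is the lazy distance of non-uniform pairs, where contexts can observe η-expansion. The third is call-by-value, where a program may discard the result of a call to its context, so that the construction in Theorem 1 no longer recovers the outcome of a query.

## References

1. A. Azarmehr, S. Behnezhad, A. Ghafari and M. Sudan. Markov chains with rewinding. In *Proc. of ITCS*, 2026.
2. C. Böhm. Alcune proprietà delle forme β-η-normali nel λ-K-calcolo. *Pubblicazioni dell'Istituto per le Applicazioni del Calcolo*, 696, 1968.
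3. B. Bordais and J.-F. Raskin. Multi-environment MDPs with prior and universal semantics. arXiv:2602.10938, 2026.
4. F. van Breugel, M. Mislove, J. Ouaknine and J. Worrell. Domain theory, testing and simulation for labelled Markov processes. *Theor. Comput. Sci.*, 333, 2005.
5. K. Chatterjee, L. Doyen, J.-F. Raskin and O. Sankur. The value problem for multiple-environment MDPs with parity objective. arXiv:2504.15960, 2025.
6. P. Clairambault and H. Paquet. Fully abstract models of the probabilistic λ-calculus. In *Proc. of CSL*, 2018.
7. M. Coppo, M. Dezani-Ciancaglini and S. Ronchi Della Rocca. (Semi)-separability of finite sets of terms in Scott's $D_\infty$-models of the λ-calculus. In *Proc. of ICALP*, 1978.
8. R. Crubillé and U. Dal Lago. Metric reasoning about λ-terms: the affine case. In *Proc. of LICS*, 2015.
9. R. Crubillé and U. Dal Lago. Metric reasoning about λ-terms: the general case. In *Proc. of ESOP*, 2017. Long version: arXiv:1701.05521.
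10. G. Curzi and M. Pagani. The benefit of being non-lazy in probabilistic λ-calculus. In *Proc. of LICS*, 2020.
11. U. Dal Lago, D. Sangiorgi and M. Alberti. On coinductive equivalences for higher-order probabilistic functional programs. In *Proc. of POPL*, 2014.
12. T. Ehrhard. Differentials and distances in probabilistic coherence spaces. In *Proc. of FSCD*, 2019.
13. T. Ehrhard, M. Pagani and C. Tasson. The computational meaning of probabilistic coherence spaces. In *Proc. of LICS*, 2011.
14. N. Fijalkow, A. Ghosh, R. Kniazev, G. A. Pérez and P. Vandenhove. Approximating the reachability value of posterior-deterministic POMDPs. arXiv:2602.07473, 2026.
15. F. Gavazzo. Quantitative behavioural reasoning for higher-order effectful programs: applicative distances. In *Proc. of LICS*, 2018.
16. H. Gimbert and Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. In *Proc. of ICALP*, 2010.
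17. J. Håstad. Some optimal inapproximability results. *J. ACM*, 48(4), 2001.
18. K. G. Larsen and A. Skou. Bisimulation through probabilistic testing. *Inf. Comput.*, 94(1), 1991.
19. T. Leventis. Probabilistic Böhm trees and probabilistic separation. In *Proc. of LICS*, 2018.
20. O. Madani, S. Hanks and A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artif. Intell.*, 147, 2003.
21. J.-F. Raskin and O. Sankur. Multiple-environment Markov decision processes. In *Proc. of FSTTCS*, 2014.
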